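# A short proof that the Whitehead matrix and the punctured S-matrices are not determined by modular data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonderson, Delaney, Galindo, Rowell, Tran and Wang proved, with computer assistance, that neither the Whitehead link matrix $W$ nor the set of punctured $S$-matrices of a modular category is determined by the modular data $(S,T)$. We give a short proof by hand. In the twisted double of $\mathbb F_q\rtimes_n\mathbb Z/p$ we fix the cocycle and vary the multiplier $n$. Then $n$ does not occur in $S$ or $T$, while one entry of $W$, a sum of $pq$ equal terms, reveals $n+n^{-1}$. The argument also shows that $W$ alone distinguishes the Mignard–Schauenburg categories for all $p$ and $q$.

## 1. Introduction

We give a new proof of the main theorem of [1] (Theorem 4.1 there), in the following precise form.

**Theorem 1.** *There are two modular categories with the same $S$ and $T$ such that*

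- *(a) no bijection between their simple objects preserves both $T$ and $W$;*
- *(b) no bijection preserves $S$, $T$ and all the punctured $S$-matrices, whatever bases are chosen in the fusion spaces.*

**Previous work.** Let $p,q$ be odd primes with $p\mid q-1$. Mignard and Schauenburg [2] showed that the $p$ twisted doubles of the nonabelian group of order $pq$ are pairwise inequivalent but have only three sets of modular data. They obtain the coincidence of modular data from Galois symmetry, including a theorem of Dong, Lin and Ng [3].

The proof of Theorem 1 in [1] takes these examples for $pq=55$. It builds three-strand braid operators from induced projective representations and evaluates $W$ by computer. Wen and Wen [4] later computed the punctured $S$-matrices of the same five categories.

For general $p$ and $q$, Kulkarni, Mignard and Schauenburg [5] proved by hand that $T$ and the invariant of the Borromean rings distinguish the $p$ categories. Using that work, Delaney, Kim and Plavnik [6] showed that the categories are related by zesting. They explained the behaviour of $W$ through a general factorization theorem for link invariants under zesting.

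Other separating invariants appear in [7] and [8]. Luo and Tian [9] recently showed that $(S,T,W)$ is not a complete invariant.

**What is new.** The examples are those of [2]. The proof has two new steps.

1. We vary the action and keep the cocycle fixed. The modular data are then equal entry by entry (Lemma 1), so no Galois theory or relabelling is needed.
2. We evaluate the Whitehead link directly from its defining picture, a clasp with a ring around it. For the colours we use, the ring is a cyclic shift and the clasp is an explicit matrix of roots of unity (Lemma 2). No braid word, nontrivial associator, zesting or computer is needed.

The only outside input is the standard description of a twisted double, recalled in Section 3. No result of [1]–[9] is used in the proofs.

A few more lines give a stronger statement.

**Theorem 2.** *For all odd primes $p\mid q-1$, the $W$-matrices of the $p$ Mignard–Schauenburg categories are pairwise distinct up to relabelling. So are their families of punctured $S$-matrices, with $S$ itself counted as the member with trivial puncture.*

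For $pq=55$, the assertion about $W$ is stated in [1, §4.4] on the basis of the computed matrices, with the comment that it is hard to show analytically. I have not found the general case in the literature.

## 2. The invariants

Consider a modular category with braiding $c$, trace $\operatorname{Tr}$, dimensions $d_X$, twists $\theta_X$ and $D^2=\sum_X d_X^2$. Put $M_{X,Y}=c_{Y,X}c_{X,Y}$. The modular data, indexed by the simple objects, are
$$S_{XY}=s_{XY}/D\quad\text{with}\quad s_{XY}=\operatorname{Tr}M_{X,Y},\qquad T=\operatorname{diag}(\theta_X).$$

The *clasp* $K_{X,Y}\colon X\otimes X^*\to Y\otimes Y^*$ is an $X$-coloured cap hooked once through a $Y$-coloured cup, with two negative crossings. In terms of $\mathrm{ev}\colon X\otimes X^*\to\mathbf 1$ and $\mathrm{coev}\colon\mathbf 1\to Y\otimes Y^*$, it is
$$K_{X,Y}=(\mathrm{ev}\otimes \mathrm{id}_{Y\otimes Y^*})(\mathrm{id}_X\otimes M_{X^*,Y}\otimes \mathrm{id}_{Y^*})(\mathrm{id}_{X\otimes X^*}\otimes\mathrm{coev}).\tag{1}$$

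The framed Whitehead link drawn in [1, §2.1.2] is the closure of $K_{X,X}$ with a $Y$-coloured ring around its two strands. Its invariant $\widetilde W$ and the $W$-matrix are therefore
$$\widetilde W_{XY}=\operatorname{Tr}\big((K_{X,X}\otimes\mathrm{id}_Y)\,M_{X\otimes X^*,\,Y}\big),\qquad W_{XY}=\frac{\theta_X}{\theta_Y}\,\widetilde W_{XY}.\tag{2}$$

For a simple object $Z$, the punctured $S$-matrix $S^{(Z)}$ acts on $\bigoplus_X\operatorname{Hom}(Z,X\otimes X^*)$. Its block from $X$ to $Y$ is composition with $D^{-1}\sqrt{d_Xd_Y}\,K_{X,Y}$. Its entries are thus normalized Hopf links whose components are joined by a $Z$-coloured edge, as in [1, §2.1.1]. They depend on bases of the Hom spaces, but the traces of the diagonal blocks,
$$\tau_{ZX}=\sum_\mu S^{(Z)}_{(X\mu)(X\mu)},$$
do not. (Other orientation conventions replace an index by its dual. This is harmless, because $S^2$ is the duality permutation.)

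Decompose $X\otimes X^*=\bigoplus_Z\operatorname{Hom}(Z,X\otimes X^*)\otimes Z$ in (2). The clasp acts only on the Hom spaces. By naturality, $M_{X\otimes X^*,Y}$ acts as $\bigoplus_Z \mathrm{id}\otimes M_{Z,Y}$. Taking the trace gives the relation observed in [1, Proposition 2.2]:
$$\widetilde W_{XY}=\frac{D}{d_X}\sum_Z\tau_{ZX}\,s_{ZY}.\tag{3}$$

## 3. The categories

Fix odd primes $p\mid q-1$, and put $\zeta=e^{2\pi i/q}$ and $\xi=e^{2\pi i/p^2}$. Let $H\subset\mathbb F_q^\times$ be the subgroup of order $p$. Let $G$ be the group of affine maps $z\mapsto tz+r$ of $\mathbb F_q$ with $t\in H$. Each element of $G$ is either a *translation* ($t=1$) or a *dilation* of ratio $t\ne1$ about a unique centre. Two dilations commute exactly when their centres agree.

Choose a generator $n$ of $H$. For $g\colon z\mapsto tz+r$, define $\bar g\in\{0,\dots,p-1\}$ by $t=n^{\bar g}$. This presents $G$ as $\mathbb F_q\rtimes_n\mathbb Z/p$. For $0\le u<p$, let
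$$\omega(f,g,h)=\xi^{\,u\bar f\,(\bar g+\bar h-\overline{gh})}$$
be the pullback of the standard 3-cocycle representing $u\in H^3(\mathbb Z/p,\mathbb C^\times)\cong\mathbb Z/p$. Let $\mathcal C_{n,u}$ be the representation category of the twisted double $D^\omega(G)$. For fixed $n$, these are the $p$ Mignard–Schauenburg categories.

We use the following standard facts, valid for every finite group and normalized 3-cocycle [10, 11, 12].

- The category is modular, $D=|G|$, and $\operatorname{Tr}$ is the ordinary trace.
- An object is a $G$-graded vector space $X$ with maps $g\triangleright{}\colon X_f\to X_{gfg^{-1}}$, such that the identity acts trivially and, for $x\in X_f$,
$$g\triangleright(h\triangleright x)=\frac{\omega(g,h,f)}{\omega(g,hfh^{-1},h)}\;\omega\big(ghf(gh)^{-1},g,h\big)\;(gh)\triangleright x .$$
 Morphisms are graded maps commuting with $\triangleright$.
- For $x\in X_g$, the braiding and twist are $c(x\otimes y)=(g\triangleright y)\otimes x$ and $\theta(x)=g\triangleright x$.
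- Tensor products, associators and duality are given by the usual formulas, corrected by values of $\omega^{\pm1}$. Each such value has among its arguments the degree of a vector involved, up to conjugation and inversion.

Our $\omega$ equals $1$ whenever an argument is a translation. So for objects graded by translations, tensor products, associators, duals, $\mathrm{ev}$ and $\mathrm{coev}$ are the ordinary ones.

Our $\omega$ is also symmetric in its last two arguments and invariant under conjugating any argument. The fraction above is therefore $1$, and the remaining factor is $\xi^{u\bar f(\bar g+\bar h-\overline{gh})}$. Hence the formula $g\triangleright x=\xi^{u\bar f\bar g}\,gx$ for $x\in X_f$ defines an ordinary action of $G$. (On centralizers, this rescaling appears in [2].) Objects are thus $G$-graded representations of $G$ with $gX_f=X_{gfg^{-1}}$. For $x\in X_g$ and $y\in Y_h$ we get
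$$\theta(x)=\xi^{u\bar g^2}gx,\qquad\text{and}\qquad M(x\otimes y)=\xi^{2u\bar g\bar h}\,hx\otimes gy\quad\text{if }gh=hg.\tag{4}$$
If $gh\neq hg$, then $M$ changes the degree of $y$, so $X_g\otimes Y_h$ contributes nothing to $\operatorname{Tr}M$.

As usual, a simple object is given by a conjugacy class and an irreducible representation of a centralizer. There are two families.

**Type A.** Let $H$ act on $\mathbb F_q^2\setminus\{0\}$ by $t\cdot(a,b)=(ta,t^{-1}b)$. For each orbit $O$, the object $A_O$ has basis $e_v$, $v=(a,b)\in O$, and:

- the degree of $e_v$ is the translation by $a$;
- the translation by $r$ multiplies $e_v$ by $\zeta^{rb}$;
- the map $z\mapsto tz$ sends $e_v$ to $e_{t\cdot v}$.

Orbits with $a\ne0$ account for the nontrivial translations, whose centralizer is $\mathbb F_q$. Orbits with $a=0$ give the $p$-dimensional irreducible representations of $G$, in trivial degree.

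**Type B.** Let $0\le k,j<p$. For $k\neq0$, the object $B_{k,j}$ has basis $\beta_r$, $r\in\mathbb F_q$. The degree of $\beta_r$ is the dilation with ratio $n^k$ and centre $r$, and
$$g\beta_r=\xi^{pj\bar g}\beta_{g(r)}.$$
These objects account for the dilations, whose centralizers have order $p$. Finally, $B_{0,j}$ is the linear character $g\mapsto\xi^{pj\bar g}$ in trivial degree. In particular $B_{0,0}=\mathbf 1$.

The labels $O$ and $(k,j)$ do not depend on $n$. We write $\langle(a,b),(a',b')\rangle=ab'+a'b$.

## 4. Proof of Theorem 1

**Lemma 1.** *The modular data of $\mathcal C_{n,u}$ do not depend on $n$. Explicitly,*
$$\theta_{A_O}=\zeta^{ab}\quad\text{for }(a,b)\in O,\qquad\qquad \theta_{B_{k,j}}=\xi^{uk^2+pjk},$$
$$s_{A_O,A_{O'}}=\sum_{v\in O,\;v'\in O'}\zeta^{\langle v,v'\rangle},\qquad\qquad s_{A_O,B_{k,j}}=p\,\delta_{k,0},$$
$$s_{B_{k,j},B_{k',j'}}=\xi^{2ukk'+p(jk'+j'k)}\cdot\begin{cases}1&\text{if }k=k'=0,\\ q&\text{otherwise.}\end{cases}$$

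*Proof.* The twists and $s_{A_O,A_{O'}}$ are read off from (4). A dilation moves every basis line of $A_O$, so $s_{A_O,B_{k,j}}=0$ for $k\ne0$. On $A_O\otimes B_{0,j}$ the map $M$ is the identity.

In the last formula, each pair of basis vectors with commuting degrees contributes the stated root of unity. There is one such pair if $k=k'=0$. Otherwise there are $q$ of them, one for each centre. ∎

**Lemma 2.** *If $A=A_O$ and $B=B_{k,j}$ with $k\ne0$, then*
$$\widetilde W_{AB}=pq\;\theta_A^{-(n^k+n^{-k})}.$$
*The exponent is computed in $\mathbb F_q$, which makes sense because $\theta_A^q=1$.*

*Proof.* Put $t=n^k$ and $\varepsilon_v=e_v\otimes e_v^*\in A\otimes A^*$.

*The clasp.* By (4), $M_{A^*,A}$ multiplies $e_w^*\otimes e_{v'}$ by $\zeta^{-\langle w,v'\rangle}$. So (1) gives
$$K_{A,A}(e_v\otimes e_w^*)=\delta_{v,w}\sum_{v'\in O}\zeta^{-\langle v,v'\rangle}\,\varepsilon_{v'}.$$
The operator in (2) therefore has its image in the span of the $pq$ vectors $\varepsilon_v\otimes\beta_r$. We may take its trace on that span.

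*The ring.* The vector $\varepsilon_v$ has trivial degree and is fixed by translations. Every dilation of ratio $t$ thus sends it to $\varepsilon_{t\cdot v}$, and (4) gives
$$M(\varepsilon_v\otimes\beta_r)=\varepsilon_{t\cdot v}\otimes\beta_r .$$

Hence each of the $pq$ diagonal entries equals $\zeta^{-\langle t\cdot v,\,v\rangle}=\zeta^{-(t+t^{-1})ab}$, where $v=(a,b)$. ∎

As in [1], the twists now restrict the possible relabellings.

**Lemma 3.** *Let $u\neq0$. Suppose that a bijection $\varphi$ from the simple objects of $\mathcal C_{n,u}$ to those of $\mathcal C_{m,u'}$ preserves $T$ and $W$. Then there is a $k$ such that*
$$u\equiv u'k^2\pmod p\qquad\text{and}\qquad n=m^{\pm k}.$$

*Proof.* Let $A=A_O$ with $(1,1)\in O$, and let $B=B_{1,0}$. Their twists $\zeta$ and $\xi^u$ have orders $q$ and $p^2$. By Lemma 1, $\varphi A$ is of type A with twist $\zeta$, and $\varphi B=B_{k,j}$ with $k\ne0$ and $u\equiv u'k^2\pmod p$.

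Since $\varphi$ preserves $T$ and $W$, it preserves $\widetilde W$. Lemma 2 gives $n+n^{-1}=m^k+m^{-k}$ in $\mathbb F_q$, that is, $(n-m^k)(n-m^{-k})=0$. ∎

*Proof of Theorem 1.* Take $p\ge5$, for example $p=5$, $q=11$, $n=4$. By Lemma 1, the categories $\mathcal C_{n,1}$ and $\mathcal C_{n^2,1}$ have the same $S$ and $T$.

(a) If a bijection preserved $T$ and $W$, Lemma 3 would give $k\equiv\pm1 \pmod p$ and $n=n^{\pm2}$. This is impossible, because $n$ has order $p\geq5$.

(b) Such a bijection would preserve $S$, $T$ and $\tau$. It would send $\mathbf 1$ to $\mathbf 1$, since by Lemma 1 no other row of $S$ has all entries positive. It would therefore preserve $d_X=s_{X\mathbf 1}$. By (3) it would preserve $\widetilde W$, hence $W$, contradicting (a). ∎

## 5. Proof of Theorem 2

**Lemma 4.** *Let $\varphi$ be a bijection from the simple objects of $\mathcal C_{n,u}$ to those of $\mathcal C_{m,u'}$. If $\varphi$ preserves $W$, or if it preserves $S$ and $\tau$, then it preserves both $T$ and $W$.*

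*Proof.* For simple $X$, the object $X\otimes X^*$ is graded by translations, so $M_{X\otimes X^*,B_{0,j}}$ is the identity. The closure of the clasp is an unknot with writhe $-2$. Hence
$$\widetilde W_{X,B_{0,j}}=d_X\theta_X^{-2},\qquad W_{X,B_{0,j}}=d_X\theta_X^{-1}.\tag{5}$$
Also $W_{\mathbf 1,Y}=d_Y\theta_Y^{-1}$, directly from (2).

Suppose that $\varphi$ preserves $W$. All entries in the row and column of $\mathbf 1$ have modulus $1$, $p$ or $q$. By Lemma 2, every simple object other than the $B_{0,j}$ has an entry of modulus $pq$ in its row or column. So $\varphi\mathbf 1=B_{0,j}$ for some $j$. Now (5) gives $d_X\theta_X^{-1}=d_{\varphi X}\theta_{\varphi X}^{-1}$ for all $X$. Comparing phases shows that $\varphi$ preserves $T$.

Suppose instead that $\varphi$ preserves $S$ and $\tau$. As in the proof of Theorem 1(b), it sends $\mathbf 1$ to $\mathbf 1$ and preserves the dimensions and $\widetilde W$. By (5) it preserves the squares of the twists. All twists have odd order, so $\varphi$ preserves $T$, and hence $W$. ∎

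*Proof of Theorem 2.* Suppose that a bijection as in Lemma 4 exists between $\mathcal C_{n,u}$ and $\mathcal C_{n,u'}$ with $u\ne u'$. By symmetry we may assume $u\ne0$. Lemmas 4 and 3 give $n=n^{\pm k}$ and $u\equiv u'k^2\pmod p$. Thus $k\equiv\pm1\pmod p$ and $u=u'$, a contradiction. ∎

Lemma 4 also shows that $T$ can be dropped from both (a) and (b) in Theorem 1.

**A check against [1].** Take $p=5$, $q=11$, $n=4$. Lemma 2 gives
$$W_{AB}=55\,\theta_B^{-1}\,\theta_A^{\,1-4^k-4^{-k}}.$$
Modulo $11$, the exponent of $\theta_A$ is $5\equiv-\tfrac12$ for $k=1,4$, and $-2$ for $k=2,3$. This is the block of $W$ found by computer in [1, §4.4.1]. The sign in the formula there selects the square root of $\theta_A$ that is an eleventh root of unity.
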